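\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[square,comma,numbers,sort&compress]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem*{inversion}{Inversion formula}

\def\x{\bm{x}}
\def\X{\bm{X}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\I{\mathbb{I}}
\def\pa{\partial\Omega}
\def\cH{\mathcal{H}}
\def\cV{\mathcal{V}}
\def\cR{\mathcal{R}}
\def\cE{\mathcal{E}}
\def\cC{\mathcal{C}}
\def\cI{\mathcal{I}}
\def\cU{\mathcal{U}}
\def\cB{\mathcal{B}}
\def\M{\mathcal{M}}
\def\ve{\varepsilon}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\dist{\operatorname{dist}}
\def\erfc{\operatorname{erfc}}

\title{Encounter-based approach in the time domain:\\
spectral expansions over non-real Robin eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
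The full propagator of the encounter-based approach is the joint
probability density of the position of a diffusing particle and of its
boundary local time.  Its known spectral expansions in general domains
require a Laplace inversion with respect to time and, for several
targets, a positive distance between the targets.  We remove both
restrictions.  In any bounded smooth domain, the full propagator at
time $t$ is a real integral of $e^{-Dt\lambda}$ against a finite sum
of products of eigenfunctions.  The sum runs over the non-real
eigenvalues of an indefinite Robin problem, and a smooth truncation of
the integral has an exponentially small error.  An expansion of the
same form gives the Laplace-domain propagator for two targets, which
may touch.  We also obtain the time-domain law for any number of
arbitrary targets, and the long-time asymptotics of the full
propagator with its prefactor.
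\end{abstract}

\section{Introduction}
\label{sec:intro}

The theory of diffusion-controlled reactions began with
Smoluchowski's perfectly absorbing sphere \cite{Smoluchowski17}, to
which Collins and Kimball later gave a finite reactivity
\cite{Collins49}.  In their model, a particle moves with diffusion
coefficient $D$ in a domain $\Omega\subset\R^d$, and its propagator
$G_q$ obeys the Robin condition $\partial_n G_q + qG_q=0$ on a target
set $\Gamma\subset\pa$.  Here $\partial_n$ is the outward normal
derivative, and the rest of the boundary is reflecting.  In a bounded
domain, the Robin eigenpairs of $-\Delta$ give
\begin{equation}
G_q(\x,t|\x_0)=\sum_{k\ge0} e^{-Dt\lambda_k^{(q)}}\,
u_k^{(q)}(\x)\,u_k^{(q)}(\x_0).
\end{equation}
This formula is explicit in time, but it is tied to one reaction
mechanism and one value of $q$.

The encounter-based approach, introduced by Grebenkov
\cite{Grebenkov20} and reviewed in \cite{Review}, replaces $G_q$ by
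the full propagator $P(\x,\ell,t|\x_0)$.  This is the joint density of
the position $\X_t$ of reflected Brownian motion and of its boundary
local time on $\Gamma$.  Averaging it with $e^{-q\ell}$ returns $G_q$,
and other weights describe other reaction mechanisms.  The central
formula of \cite{Grebenkov20,Review} is
\begin{equation} \label{eq:old}
P(\x,\ell,t|\x_0)=G_\infty(\x,t|\x_0)\,\delta(\ell)
+\mathcal{L}^{-1}_{p,t}\biggl\{\frac1D\sum_{k\ge0}
V_k^{(p)}(\x)V_k^{(p)}(\x_0)\,e^{-\mu_k^{(p)}\ell}\biggr\},
\end{equation}
where $\mu_k^{(p)}$ are the eigenvalues of the Dirichlet-to-Neumann
operator $\M_p$ of $p-D\Delta$ on $\Gamma$, and $V_k^{(p)}$ are the
Steklov eigenfunctions.  With one local time per target, the full
propagator was found for an interval, an annulus and a spherical shell
in \cite{Grebenkov20c}, and a general expansion was listed as an open
problem in \cite{Review}.  Grebenkov has recently obtained one by
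splitting $\M_p$ into blocks and expanding in the number of switches
between the targets \cite{Grebenkov26}.

Three limitations remain.  (i) Even for one target,
Eq.~(\ref{eq:old}) expands only the Laplace transform of $P$.  The
inversion $\mathcal{L}^{-1}_{p,t}$ is not carried out, since the
eigenpairs depend on $p$ implicitly, and it is also left aside in
\cite{Grebenkov26}.  (ii) The switching series is proved to converge
for targets at a positive distance from each other, for which the
off-diagonal blocks of $\M_p$ are bounded.  This excludes adjacent
patches, such as the two halves of a Janus particle.  (iii) In a
generic geometry, the term with $m$ switches is an $(m+1)$-fold
infinite sum over eigenmodes.

In this paper, we carry out the remaining inversion in an arbitrary
bounded smooth domain.  For $\ell>0$, set $v=\ell/(Dt)$.  For a real
$\lambda$, look for the numbers $q$ such that
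\begin{equation} \label{eq:intro_problem}
-\Delta u=(\lambda+qv)u \ \ \text{in }\Omega,\qquad
\partial_n u+qu=0 \ \ \text{on }\Gamma,\qquad
\partial_n u=0 \ \ \text{on }\pa\setminus\Gamma
\end{equation}
has a nonzero solution.  All but finitely many of these eigenvalues
are real, and only the non-real ones contribute:
\begin{equation} \label{eq:intro_main}
P(\x,\ell,t|\x_0)=\frac1\pi\int_0^\infty d\lambda\,e^{-Dt\lambda}\,
\Im\sum_{\Im q_j>0}u_j(\x)\,u_j(\x_0),
\end{equation}
with the normalization $\int_\Gamma u_j^2-v\int_\Omega u_j^2=1$.
Theorem~\ref{th:time} proves this for any weighted boundary local
time, with an error bound for the truncated integral.  It leads to the
time-domain law for any number of measurable target sets.
Theorem~\ref{th:two} replaces the two-target switching series by one
integral of a finite sum, and it allows the targets to touch.

The appearance of non-real eigenvalues has precedents for matrices.
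It is known from the Herglotz--Petrovsky--Leray formulas for
hyperbolic systems and from the Weyl calculus of Hermitian matrices
\cite{Bazer67,Atiyah70,Jefferies21}.  Closely related are Stahl's
formula for the Bessis--Moussa--Villani measure \cite{Stahl13} and
Hein\"avaara's tracial joint spectral measure \cite{Heinavaara23}.  In
the scalar case, one integrates along a curve on which an exponent is
real, as Kwa\'snicki did for L\'evy processes with completely monotone
jumps \cite{Kwasnicki18}.  What we add is an inversion formula for
unbounded operators with boundary perturbations, where infinitely many
real eigenvalues have to be controlled, and its application to
boundary local times.

Section~\ref{sec:prob} brings the one-target and two-target problems
to a common form.  Section~\ref{sec:spectral} proves the inversion
formula, deduces the two expansions and compares them with exact
solutions.  Section~\ref{sec:appl} treats many targets and long times,
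and Section~\ref{sec:concl} concludes.

\section{Probabilistic insights}
\label{sec:prob}

Let $\Omega$ be a connected open set with a smooth compact boundary.
Reflected Brownian motion and its local time $\ell^{\partial}_t$ on
the whole boundary solve the Skorokhod equation
$d\X_t=\sqrt{2D}\,d\bm{B}_t-\bm{n}(\X_t)\,d\ell^{\partial}_t$, where
$\bm{B}_t$ is a Wiener process and $\bm n$ is the outward normal.  For
a bounded measurable real function $w$ on $\pa$, of any sign, we set
\begin{equation}
\ell^w_t=\int_0^t w(\X_{t'})\,d\ell^{\partial}_{t'} .
\end{equation}
The indicator function $w=\I_\Gamma$ gives the local time on $\Gamma$.
We use the Feynman--Kac formula \cite{Papanicolaou90}, which states
that $g\mapsto\E_{\x_0}\{e^{-q\ell_t^w}g(\X_t)\}$ is the semigroup
generated by $D\Delta$ with the condition $\partial_nu+qwu=0$.  It
extends from real to complex $q$ by analyticity.  Boundary conditions
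are understood in the weak sense.

In each of the two settings below, we look for the joint density of
two clocks, $r$ and $s$.  All forms and pairings are {\it bilinear},
and we write $a(u)=a[u,\bar u]$ for a form $a$.  In estimates, lengths
are measured in a fixed unit, and the constants $C$ and $N$ may change
from line to line.

\subsection{Physical time and boundary local time}
\label{sec:one}

Let $\Omega$ be bounded.  We take $r=Dt$, $s=\ell^w_t$,
$\cH=L^2(\Omega)$, $\cV=H^1(\Omega)$, and
\begin{equation}
a[u,\phi]=\int_\Omega\nabla u\cdot\nabla\phi,\qquad
b[u,\phi]=\int_{\pa}w\,u\,\phi .
\end{equation}
For bounded continuous $f,g\ge0$, define a measure on the half-plane
$r>0$ by
\[
\sigma(dr,ds)=dr\int_\Omega d\x_0\,f(\x_0)\,
\E_{\x_0}\bigl\{g(\X_{r/D})\,;\ \ell^w_{r/D}\in ds\bigr\}.
\]
Integrating the Feynman--Kac formula over time gives
\begin{equation} \label{eq:transform}
\int e^{zr-qs}\,d\sigma=\bigl\langle g,(a+qb-z)^{-1}f\bigr\rangle
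\qquad(\Re z<0,\ q\in i\R).
\end{equation}
Here forms are regarded as operators from $\cV$ to its dual $\cV^*$,
and $\cH\subset\cV^*$ through $\langle f,\phi\rangle=\int f\phi$.

\subsection{Two boundary local times}
\label{sec:two}

Now let $\Omega$ be bounded or exterior, and fix $p>0$.  Let
$\Gamma_1,\Gamma_2\subset\pa$ be disjoint measurable sets of positive
area, with $\Gamma=\Gamma_1\cup\Gamma_2$ and
$d_i(\x)=\dist(\x,\Gamma_i)$.  We assume that, for some $\beta>0$,
\begin{equation} \label{eq:interface}
\bigl|\{\x\in\Gamma:\ d_1(\x)+d_2(\x)<\delta\}\bigr|\le C\delta^\beta
\qquad(0<\delta<1),
\end{equation}
where $|\cdot|$ is the surface area.  This holds for separated
targets, for targets that meet along a piecewise smooth interface, and
for fractal interfaces of upper Minkowski dimension less than $d-1$.

We take $\cH=L^2(\Gamma)$ and let $\cV$ be the space of traces on
$\Gamma$ of functions in $H^1(\Omega)$.  For $u\in\cV$, let $\cU u$ be
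the extension $U$ of least energy
$\int_\Omega(|\nabla U|^2+(p/D)|U|^2)$, and let $a(u)$ be that energy.
Thus $a$ is the form of $\M_p$.  We set
$b[u,\phi]=\int_{\Gamma_1}u\phi$.

The space $H^1(\Omega)$ is the sum of the range of $\cU$ and of the
functions that vanish on $\Gamma$.  The two parts are orthogonal for
the energy, and Robin terms on $\Gamma$ act only on the first.  The
Laplace-transformed propagator with parameters $q_i$ on $\Gamma_i$
therefore splits as
\begin{equation} \label{eq:split}
D\tilde G_{q_1,q_2}=D\tilde G_\infty
+\cU\,\bigl(a+(q_1-q_2)b+q_2\bigr)^{-1}\cU^{\top},
\end{equation}
where $\cU^\top$ is the transpose of $\cU$.  This representation is
also the starting point of \cite{Grebenkov26}.

The kernel $\tilde G_{q_1,q_2}$ is the Laplace transform in
$(\ell_1,\ell_2)$ of
$\tilde P(\x,\ell_1,\ell_2,p|\x_0)=\int_0^\infty dt\,e^{-pt}
P(\x,\ell_1,\ell_2,t|\x_0)$.  The limit $q_1=q_2\to\infty$ identifies
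$\tilde G_\infty$ with the atom at $\ell_1=\ell_2=0$.  Remove this
atom from $D\tilde P$ and integrate the rest against nonnegative test
functions $f_0(\x_0)$ and $g_0(\x)$.  This defines a measure $\sigma$
in the variables
\[
r=\ell_1+\ell_2>0,\qquad s=\ell_1 .
\]
With $q_1=q-z$ and $q_2=-z$, Eq.~(\ref{eq:split}) becomes
Eq.~(\ref{eq:transform}), where $f=\cU^\top f_0$ and $g=\cU^\top g_0$
belong to $\cV^*$.

\subsection{Common structure}
\label{sec:common}

Let $\|\cdot\|$ be the norm of $\cH$ and let
$\|u\|_\cV^2=a(u)+\|u\|^2$.  To study $\sigma$ along the ray $s=vr$,
we introduce
\begin{equation}
W=b-v,\qquad T(q,z)=a+qW-z,\qquad \cR(q,z)=T(q,z)^{-1}.
\end{equation}
The slope $v$ ranges over a compact interval $\cI$, contained in
$\R\setminus\{0\}$ in the first setting and in $(0,1)$ in the second.
Only three properties will be used, and they hold uniformly in
$v\in\cI$.

\begin{itemize}
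\item[(A)] The forms $a$ and $W$ are real and symmetric, $a\ge0$ is
closed, $\cV$ is densely and compactly embedded in $\cH$, and
$|W(u)|\le C\|u\|\,\|u\|_\cV$.
\item[(B)] There are $f,g\in\cV^*$ such that
$\int e^{zr-q(s-vr)}d\sigma=\langle g,\cR(q,z)f\rangle$ for $\Re z<0$
and $q\in i\R$.
\item[(C)] There are $c,\gamma>0$ such that
$\|Wu\|_{\cV^*}\ge c\,\|u\|_\cV^{-\gamma}$ whenever $u\in\cV$ and
$\|u\|=1$.
\end{itemize}

Property (A) follows from the usual embedding and trace theorems, and
(B) is Eq.~(\ref{eq:transform}) with $z$ replaced by $z+qv$.  To prove
(C), note that in both settings $\cV$ is embedded in a Lebesgue space
of exponent larger than $2$.  By H\"older's inequality, there is
$\theta>0$ such that
\[
\int_B|u|^2\le C|B|^\theta\,\|u\|_\cV^2
\]
for every measurable subset $B$ of $\Omega$ or of $\Gamma$,
respectively.  Let $B$ be the boundary layer of width $\delta$ in the
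first setting, and the set in Eq.~(\ref{eq:interface}) in the second.
If $\delta$ is a small multiple of a suitable negative power of
$\|u\|_\cV$, then $\int_B|u|^2\le1/2$.

In the first setting, take $\phi=\bar u\min\{1,\dist(\x,\pa)/\delta\}$.
This function vanishes on $\pa$, so that $|W[u,\phi]|\ge|v|/2$.  In
the second, take $\phi=\bar u\,\max\{-1,\min\{1,(d_2-d_1)/\delta\}\}$.
The multiplier is nonnegative on $\Gamma_1$, nonpositive on
$\Gamma_2$, and of modulus one on $\Gamma\setminus B$.  Since $W$
multiplies by $1-v$ on $\Gamma_1$ and by $-v$ on $\Gamma_2$, we get
$W[u,\phi]\ge\min\{v,1-v\}/2$.  Both multipliers are bounded by one
and are $2/\delta$-Lipschitz on $\overline\Omega$.  Hence
$\|\phi\|_\cV\le C\|u\|_\cV/\delta$, which proves (C).

\section{Spectral insights}
\label{sec:spectral}

For a given $z$, we call $q$ an eigenvalue if $T(q,z)u=0$ for some
$u\ne0$.  We write $\|\cdot\|$ for the operator norm in $\cH$ and
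$\|\cdot\|_*$ for the operator norm from $\cV^*$ to $\cV$.  Fix a
smooth function $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on
$[1,\infty)$, and let $\chi_\Lambda(\lambda)=\chi(\lambda-\Lambda)$.

\begin{inversion}
Assume (A)--(C) and let $v\in\cI$.

{\rm(a)} For real $z=\lambda$, the eigenvectors with $\Im q>0$ span a
space whose dimension is at most the number of eigenvalues of $a$ not
exceeding $\lambda$.  For $\lambda$ outside a locally finite set, this
space has a basis of eigenvectors with $W[u_j,u_k]=\delta_{jk}$.  The
operator
\begin{equation} \label{eq:E}
\cE(\lambda,v)=\frac1{2\pi i}\sum_{\Im q_j>0}
\bigl(u_j\otimes u_j-\bar u_j\otimes\bar u_j\bigr)
\end{equation}
is locally integrable in $\lambda$ for the norm $\|\cdot\|_*$.

{\rm(b)} There is a continuous operator function $K(r,v)$ such that
$\sigma$ has the density $\langle g,K(r,s/r)f\rangle$ in the interior
of the sector $s/r\in\cI$.

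{\rm(c)} For each $r_0>0$ there are $C$ and $N$ such that, for all
$\Lambda\ge0$, $r\ge r_0$ and $v\in\cI$,
\begin{equation} \label{eq:error}
\Bigl\|K(r,v)-\int_0^\infty d\lambda\,\chi_\Lambda(\lambda)\,
e^{-\lambda r}\,\cE(\lambda,v)\Bigr\|_*
\le C(1+\Lambda)^Ne^{-\Lambda r}.
\end{equation}
\end{inversion}

In this paper, a spectral integral up to infinity always means the
limit $\Lambda\to\infty$ of the integral with the cutoff
$\chi_\Lambda$.  The proof occupies the next three subsections.  By
(B), the integral of $\cR$ over imaginary $q$ is formally the Laplace
transform of the density along the ray $s=vr$.  We continue it to
$z\in\C\setminus[0,\infty)$ and compute its jump across the cut.

\subsection{Resolvent bounds}

By (A), one has $\Re T[u,\bar u]+M\|u\|^2\ge\frac12\|u\|_\cV^2$ with
$M=C(1+|q|^2+|z|)$.  Thus $\cR_M=(T+M)^{-1}$ exists and
$\|\cR_M\|_*\le2$.  By compactness, $T$ is Fredholm of index zero, so
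it is invertible whenever it is injective.  The identities
$\cR=\cR_M(1+M\cR)=(1+M\cR)\cR_M$ give, for $k\ge1$,
\begin{equation} \label{eq:norms}
\|\cR\|_*\le CM^2(1+\|\cR\|),\qquad
\|\cR^{k+1}\|_*\le4(1+M\|\cR\|)^2\,\|\cR\|^{k-1}.
\end{equation}
It is therefore enough to bound $\cR$ in $\cH$.

Let $\Lambda\ge1$ and $|z|\le\Lambda$, and suppose that $Tu=h\in\cH$
with $\|u\|=1$.  Pairing with $\bar u$ yields
\begin{equation} \label{eq:energy}
a(u)+\Re q\;W(u)=\Re z+\Re\langle h,\bar u\rangle,\qquad
\Im q\;W(u)=\Im z+\Im\langle h,\bar u\rangle .
\end{equation}
If $\|h\|\le\Lambda$ and $\Re q\,W(u)\ge0$, then $a(u)\le2\Lambda$.
Property (C) and the equation $qWu=h+zu-au$ then give
$c|q|(3\Lambda)^{-\gamma/2}\le2\Lambda+\sqrt{2\Lambda}$.  With
$\nu=1+\gamma/2$ and a suitable constant $C_0\ge1$, we have shown that
\begin{equation} \label{eq:apriori}
\|h\|\le\Lambda\ \text{ and }\ \Re q\;W(u)\ge0
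\quad\Longrightarrow\quad |q|<Q(\Lambda):=C_0\Lambda^\nu .
\end{equation}
We draw four conclusions, all for $|z|\le\Lambda$.

\smallskip\noindent
(R1) {\it If $q$ is imaginary and $|q|\ge Q(\Lambda)$, then
$\|\cR\|\le(C_0/|q|)^{1/\nu}$.}  Indeed, we may increase $\Lambda$
until $Q(\Lambda)=|q|$, and then Eq.~(\ref{eq:apriori}) forces
$\|h\|>\Lambda$.

\smallskip\noindent
(R2) {\it If $\Im z\ne0$, then $\|\cR\|\le1/|\Im z|$ for all real $q$,
and also for all $q$ with $|q|\ge Q(\Lambda)$ in the two quadrants
$\Re q\,\Im q\,\Im z\ge0$.}  Suppose that $\|h\|<|\Im z|$.  By
Eq.~(\ref{eq:energy}), $\Im q\,W(u)$ is nonzero and has the sign of
$\Im z$.  This is impossible for real $q$.  In the two quadrants it
implies $\Re q\,W(u)\ge0$, and hence $|q|<Q(\Lambda)$.

\smallskip\noindent
(R3) {\it If $\Re z<0$, then $\|\cR\|\le1/|\Re z|$ for imaginary $q$.
If moreover $\Im z\ne0$, the two quadrants contain no eigenvalue.}
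The first claim follows from the first identity in
Eq.~(\ref{eq:energy}).  For the second, the preceding argument with
$h=0$ would give $a(u)\le\Re z<0$.

\smallskip\noindent
(R4) {\it If $z=\lambda$ is real and $q$ is a non-real eigenvalue,
then $W(u)=0$, $a(u)=\lambda$ and $|q|<Q(\Lambda)$.}  This is
Eqs.~(\ref{eq:energy}, \ref{eq:apriori}) with $h=0$.

\smallskip
By (R1) and the analytic Fredholm theorem, $\cR(\cdot,z)$ is
meromorphic in $\C$ for every $z$.  In particular, the eigenvalues are
isolated.

Let $Q=Q(\Lambda)$.  The contour $\cC_+$ goes from $-iQ$ to $-Q$ along
a quarter of the circle $|q|=Q$, then to $Q$ along the real axis, and
then to $iQ$ along another quarter of the circle.  The contour $\cC_-$
is its mirror image in the imaginary axis.  For $|z|<\Lambda$, define
\begin{equation} \label{eq:F}
F(z)=\frac1{2\pi i}\int_{\cC_\pm}dq\,\cR(q,z)\qquad(\pm\Im z>0).
\end{equation}
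The integral exists by (R2).  When $\Re z<0$, (R3) allows us to move
either contour to the segment $[-iQ,iQ]$.  Hence $F$ is holomorphic in
the disk $|z|<\Lambda$ cut along $[0,\Lambda)$.  Equation
(\ref{eq:norms}) gives
\begin{equation} \label{eq:Fbound}
\|F(z)\|_*\le\frac{C\Lambda^N}{\dist(z,[0,\infty))}\,.
\end{equation}

\subsection{Non-real eigenvalues}

We now prove part (a), together with the jump relation
\begin{equation} \label{eq:jump}
F(\lambda+i\ve)-F(\lambda-i\ve)\ \longrightarrow\
2\pi i\,\cE(\lambda,v)
\quad\text{in }L^1_{\rm loc}(-\Lambda,\Lambda)\ \text{ as }\ve\downarrow0 .
\end{equation}

{\it Counting.}  This step is the classical argument for indefinite
inner products \cite{Bognar74}.  Let $u_j,u_k$ be eigenvectors for a
real $\lambda$, with $\Im q_j>0$ and $\Im q_k>0$.  Then
\[
(a-\lambda)[u_j,\bar u_k]=-q_jW[u_j,\bar u_k]=-\bar q_kW[u_j,\bar u_k].
\]
Since $q_j\ne\bar q_k$, all three expressions vanish.  Thus
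\begin{equation} \label{eq:neutral}
W(u)=0,\qquad a(u)=\lambda\|u\|^2
\end{equation}
on the whole span of these eigenvectors, and the min-max principle
bounds its dimension as claimed.  Eigenvectors with distinct $q_j$ are
linearly independent, because they are eigenvectors of
$\cR(q_0,\lambda)W$ with eigenvalues $1/(q_0-q_j)$, where $q_0$ is any
regular point.  So there are finitely many non-real eigenvalues.  By
symmetry of the forms, one also has $W[u_j,u_k]=0$ when $q_j\ne q_k$.

{\it Local structure.}  Fix $\lambda_0\in(-\Lambda,\Lambda)$.  By
(R2), increasing $Q$ changes $F$ by integrals over two segments of the
imaginary axis.  By (R1), these are holomorphic near $\lambda_0$ and
do not affect the jump.  We may thus assume that the circle $|q|=Q$
carries no eigenvalue when $z$ lies in a small disk $O$ centered at
$\lambda_0$.

Let $\Pi$ project on the eigenvectors of $a$ with eigenvalue at most
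$4M$, where $M$ is now a large constant.  Then $T+M\Pi$ is coercive
for all $|q|\le Q+1$ and $z\in O$.  As $\Pi$ has finite rank, $\cR$ is
a holomorphic operator function divided by the scalar
$\det\bigl(1-M\Pi(T+M\Pi)^{-1}\Pi\bigr)$, whose zeros are the
eigenvalues.  We apply the Weierstrass preparation theorem and
Puiseux's theorem to this determinant \cite{Baumgartel85}, and shrink
$O$.  The distinct eigenvalues $q_j(z)$ inside the circle are then
holomorphic functions of $(z-\lambda_0)^{1/m}$ for some integer $m$.
The Laurent coefficients of $\cR(\cdot,z)$ at $q_j(z)$ are meromorphic
in the same variable, and the order of the pole is constant along each
branch for $z\ne\lambda_0$.

The difference between $\cC_+$ and the left semicircle from $-iQ$ to
$iQ$ is the positively oriented boundary of the upper half-disk.  For
$\cC_-$ it is that of the lower half-disk.  Therefore
\begin{equation} \label{eq:residues}
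F(z)=F_0(z)+\sum_{\pm\Im q_j(z)>0}\operatorname*{Res}_{q=q_j(z)}\cR(q,z)
\qquad(z\in O,\ \pm\Im z>0),
\end{equation}
where $F_0$, the integral over the semicircle, is holomorphic in $O$.

{\it Integrability.}  No eigenvalue is real when $z$ is non-real.  On
each half of $O$, the sum in Eq.~(\ref{eq:residues}) thus runs over a
fixed set of branches, and $F$ is a Laurent series in
$(z-\lambda_0)^{1/m}$ with finitely many negative powers.  By (R2) and
Eq.~(\ref{eq:norms}), $\ve\|\cR(q,\lambda_0\pm i\ve)\|_*$ is bounded
on $\cC_\pm$.  It tends to zero except at finitely many $q$, so
dominated convergence gives $\ve\|F(\lambda_0\pm i\ve)\|_*\to0$.  All
powers of $z-\lambda_0$ in the series therefore exceed $-1$, and
\begin{equation} \label{eq:majorant}
\|F(\lambda\pm i\ve)\|_*\le C\,|\lambda-\lambda_0|^{-1+1/m}
\end{equation}
near $\lambda_0$.  This majorant is integrable, so it is enough to
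compute the jump pointwise.

{\it Cancellation of real eigenvalues.}  Take a real
$\lambda\ne\lambda_0$ in $O$.  Each branch is holomorphic near
$\lambda$.  A branch that is real at $\lambda$ is non-real at nearby
non-real $z$.  It is therefore nonconstant, hence open, and it sends
the upper and lower half-neighborhoods of $\lambda$ into opposite
half-planes.  Its residue enters Eq.~(\ref{eq:residues}) on both sides
of the cut or on neither, and drops out of the jump.  A branch that is
non-real at $\lambda$ enters on one side only.  It follows that
\begin{equation} \label{eq:jump2}
F(\lambda+i0)-F(\lambda-i0)=
\sum_{\Im q_j>0}\operatorname*{Res}_{q=q_j}\cR
-\sum_{\Im q_j<0}\operatorname*{Res}_{q=q_j}\cR .
\end{equation}
By (R4), these sums include all non-real eigenvalues.  Since the forms
are real, the second sum is the complex conjugate of the first.

{\it Simplicity of the poles.}  Let $\Sigma\subset[0,\infty)$ be the
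set of $\lambda$ for which some non-real pole is not simple.  Suppose
that $\Sigma$ has accumulation points, and let $\lambda_0$ be the
smallest one.  Some branch at $\lambda_0$ then consists of multiple
poles for all $z\ne\lambda_0$.  If $q_j(\lambda_0)$ is non-real, this
branch puts an interval to the left of $\lambda_0$ into $\Sigma$,
which is a contradiction.  If $q_j(\lambda_0)$ is real, we use
Rellich's theorem for the self-adjoint holomorphic family $a+qW$
\cite[Ch.~VII]{Kato}.  Near $(q_j(\lambda_0),\lambda_0)$, it gives
\[
\cR(q,z)=\sum_k\frac{\Pi_k(q)}{z_k(q)-z}+\text{a holomorphic term},
\]
with finitely many holomorphic projections $\Pi_k$ and holomorphic
functions $z_k$ equal to $\lambda_0$ at $q_j(\lambda_0)$.  No $z_k$ is
constant, since the eigenvalues $q$ are isolated.  So $z_k'\ne0$ in a
punctured neighborhood, and the poles are simple for $z\ne\lambda_0$.
This is again a contradiction.  Hence $\Sigma$ is locally finite.

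{\it Residues.}  At a simple pole, write
$\cR=\cB/(q-q_j)+\cB_0+\cdots$.  The identities $T\cR=1$ and $\cR T=1$
give $T(q_j,\lambda)\cB=0$ and $\cB W+\cB_0T(q_j,\lambda)=1$.  The
symmetric operator $\cB$ thus has its range in the eigenspace, and
$\cB Wu=u$ on that space.  In a basis $e_k$ of the eigenspace,
$\cB=\sum c_{kl}\,e_k\otimes e_l$, where the matrix $(c_{kl})$ is the
inverse of $(W[e_k,e_l])$.  A nondegenerate complex symmetric form has
an orthonormal basis, and in this basis $\cB=\sum u_k\otimes u_k$.
Together with Eqs.~(\ref{eq:majorant}, \ref{eq:jump2}), this proves
part (a) and Eq.~(\ref{eq:jump}).

\smallskip
If $\cR$ is multiplied in Eq.~(\ref{eq:F}) by a real polynomial in
$(q,z)$, the proofs of Eqs.~(\ref{eq:Fbound}, \ref{eq:jump}) are
unchanged.  Each residue is then multiplied by the value of the
polynomial at the pole.

\subsection{Recovery of the density}
\label{sec:recovery}

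The integral of $\cR$ over the whole imaginary axis need not converge,
so we first differentiate in $z$.  Fix an integer $k>5\nu+1$.  Since
$\partial_z^k\cR=k!\,\cR^{k+1}$, (R1) and Eq.~(\ref{eq:norms}) give
$\|\partial_z^k\cR(i\tau,z)\|_*\le C|\tau|^{4-(k-1)/\nu}$ for
$|\tau|\ge Q(\Lambda)$.  This bound is integrable, and we can define
\begin{equation} \label{eq:Y}
Y_v(z)=F^{(k)}(z)+\frac1{2\pi}\int_{|\tau|>Q(\Lambda)}d\tau\,
\partial_z^k\cR(i\tau,z)\qquad(|z|<\Lambda).
\end{equation}
The second term is holomorphic and bounded in the whole disk.  For
$\Re z<0$, one has
$Y_v(z)=\frac1{2\pi}\int_\R d\tau\,\partial_z^k\cR(i\tau,z)$.  Hence
$Y_v$ does not depend on $\Lambda$ and is holomorphic in
$\C\setminus[0,\infty)$.  By Eq.~(\ref{eq:Fbound}) and Cauchy's
estimates, it grows at most polynomially outside the half-strip
$S=\{\Re z>-1,\ |\Im z|<1\}$, uniformly in $v$.  We orient $\partial S$
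from $+\infty-i$ to $+\infty+i$ and set
\begin{equation} \label{eq:K}
K(r,v)=\frac{r^{-k}}{2\pi i}\int_{\partial S}dz\,e^{-zr}\,Y_v(z).
\end{equation}
This function is continuous by dominated convergence.

{\it Proof of part (b).}  Let $\Re z<0$, and let $\delta_\ve$ be the
Gaussian with Fourier transform $e^{-\ve\tau^2}$.  Property (B) gives
\[
\int r^ke^{zr}\,\delta_\ve(s-vr)\,d\sigma
=\frac1{2\pi}\int_\R d\tau\,e^{-\ve\tau^2}
\langle g,\partial_z^k\cR(i\tau,z)f\rangle .
\]
Multiply by a continuous function $\psi(v)$ supported in $\cI$,
integrate over $v$, and let $\ve\to0$.  The integral
$\int dv\,\psi(v)\delta_\ve(s-vr)$ is bounded by $\sup|\psi|/r$ and
tends to $\psi(s/r)/r$.  Dominated convergence on both sides yields
\[
\int r^{k-1}e^{zr}\,\psi(s/r)\,d\sigma
=\int dv\,\psi(v)\,\langle g,Y_v(z)f\rangle .
\]
Now take $\eta\in C_c^\infty(0,\infty)$.  Its Laplace transform
$\tilde\eta(z)$ decays faster than any power in $\Re z\ge-1$.
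Multiply the last identity by $\tilde\eta(z)/(2\pi i)$ and integrate
along $\Re z=-1$.  On the left, this replaces $e^{zr}$ by $\eta(r)$.
On the right, the line can be bent onto $\partial S$.  We obtain
\[
\int r^{k-1}\eta(r)\,\psi(s/r)\,d\sigma
=\int dr\int dv\;r^k\,\eta(r)\,\psi(v)\,\langle g,K(r,v)f\rangle .
\]
Since $ds=r\,dv$, this is part (b).

{\it Proof of part (c).}  Call a term negligible if it is bounded by
the right-hand side of Eq.~(\ref{eq:error}).  We use Eq.~(\ref{eq:Y})
in the disk of radius $\Lambda+3$.  The part of the integral
(\ref{eq:K}) with $\Re z>\Lambda$ is negligible.  In the remaining
part, the second term of Eq.~(\ref{eq:Y}) is negligible too, since its
contour can be moved to the segment $[\Lambda-i,\Lambda+i]$.  We
integrate the first term by parts $k$ times, with negligible boundary
terms.  Up to negligible terms, $K$ therefore equals
\[
\frac1{2\pi i}\int_{\partial S}dz\,\hat\chi(z)\,e^{-zr}F(z),\qquad
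\hat\chi(\lambda+iy)=\chi_\Lambda(\lambda)+iy\,\chi_\Lambda'(\lambda).
\]
Here $\hat\chi$ is the usual almost analytic extension of
$\chi_\Lambda$.  It equals $1$ for $\Re z\le\Lambda$ and $0$ for
$\Re z\ge\Lambda+1$.

Apply Stokes' theorem in the upper and lower halves of $S$.  By
Eq.~(\ref{eq:jump}), the real axis contributes the integral in
Eq.~(\ref{eq:error}).  The area integral contains
$\bar\partial\hat\chi=\frac i2y\chi_\Lambda''$, which is supported in
$\Lambda\le\Re z\le\Lambda+1$.  Its factor $y$ cancels the singularity
in Eq.~(\ref{eq:Fbound}), so this integral is negligible.  The
inversion formula is proved.

\subsection{Full propagator in the time domain}

Let $P_w(\x,\ell,t|\x_0)$ be the joint law of $\X_t$ and $\ell_t^w$.
In the setting of Section~\ref{sec:one}, the eigenvalue problem and
its normalization read
\begin{equation} \label{eq:problem1}
\begin{gathered}
-\Delta u_j=(\lambda+q_jv)\,u_j\ \ \text{in }\Omega,\qquad
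\partial_nu_j+q_jw\,u_j=0\ \ \text{on }\pa,\\
\int_{\pa}w\,u_ju_k-v\int_\Omega u_ju_k=\delta_{jk}.
\end{gathered}
\end{equation}

\begin{theorem} \label{th:time}
Let $\Omega$ be bounded and smooth, and let $w$ be bounded, measurable
and real.  For $t>0$ and $\x_0\in\Omega$, the law $P_w$ has a
continuous density on $\x\in\Omega$, $\ell\ne0$.  With $v=\ell/(Dt)$,
\begin{equation} \label{eq:main1}
P_w(\x,\ell,t|\x_0)=\frac1\pi\int_0^\infty d\lambda\,e^{-Dt\lambda}\,
\Im\sum_{\Im q_j>0}u_j(\x)\,u_j(\x_0).
\end{equation}
The number of terms is at most the number of Neumann eigenvalues
$\lambda_k^{(0)}\le\lambda$.  The cutoff $\chi_\Lambda$ produces an
error of at most $C(1+\Lambda)^Ne^{-Dt\Lambda}$, uniformly for
$t\ge t_0>0$, for $v$ in compact subsets of $\R\setminus\{0\}$, and
for $\x,\x_0$ in compact subsets of $\Omega$.
\end{theorem}

\begin{proof}
The inversion formula gives these statements for operators on
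$L^2(\Omega)$ and almost every $t$.  It remains to pass to kernels.
Let $K_\Lambda$ be the integral of $e^{-\lambda r}\cE$ against
$\chi_{\Lambda+1}-\chi_\Lambda$.  By Eq.~(\ref{eq:problem1}), applying
$-\Delta$ to the kernel of $\cE$ in either variable amounts to
multiplying $\cR$ by $z+qv$.  The Stokes argument of
Section~\ref{sec:recovery}, applied with this window and with powers
of $z+qv$, shows that each
$\Delta_{\x}^{m_1}\Delta_{\x_0}^{m_2}K_\Lambda$ has operator norm at
most $C(1+\Lambda)^Ne^{-\Lambda r}$.

For $4m>d$, a cut-off fundamental solution of $\Delta^m$ gives
$\delta_{\x}=\Delta^m\phi_{\x}+\psi_{\x}$.  The functions $\phi_{\x}$
and $\psi_{\x}$ are supported near $\x$ and depend continuously on
$\x$ in $L^2$.  The kernel of $K_\Lambda$ is thus continuous and obeys
the same bound on compact sets.  Summing
$K_\Lambda+K_{\Lambda+1}+\cdots$ gives the uniform error estimate.

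Finally, integrate both sides of Eq.~(\ref{eq:main1}) against a test
function of $(\x,\ell)$.  Both results are continuous in $(t,\x_0)$,
the left one being a bounded solution of the diffusion equation in
$\Omega$.  The identity therefore holds for all $t$ and $\x_0$.
\end{proof}

For $w=\I_\Gamma$, this is Eq.~(\ref{eq:intro_main}), which evaluates
the inverse Laplace transform in Eq.~(\ref{eq:old}).  The
eigenfunctions depend on $\ell$ and $t$ only through the mean
encounter rate $v$.  Equation~(\ref{eq:neutral}) shows which modes are
selected.  A contributing mode with $\int_\Omega|u|^2=1$ has boundary
weight $\int_\Gamma|u|^2=v$, equal to the prescribed encounter rate,
and its Dirichlet energy is $\lambda$.

\subsubsection*{Example of a spherical target set}

Let $\Omega\subset\R^3$ be the ball of radius $R$ and $\Gamma=\pa$.
Only radial modes contribute to the density
$\rho(\ell,t|\x_0)=\int_\Omega d\x\,P$ of the local time.  The radial
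solution of $\Delta U=yU$ with $U|_\Gamma=1$ and its normal derivative
are
\[
U(\x)=\frac{R\sinh(|\x|\sqrt y)}{|\x|\sinh(R\sqrt y)},\qquad
\mu(y)=\sqrt y\,\coth(R\sqrt y)-\frac1R .
\]
Equation~(\ref{eq:intro_problem}) gives $q=-\mu(y)$ and
\begin{equation} \label{eq:scalar}
v\mu(y)-y=\lambda,\qquad \Im y<0 .
\end{equation}
There is at most one such root.  Otherwise a nonzero combination of
two radial modes would vanish on $\Gamma$, contrary to $W(u)=0$ in
Eq.~(\ref{eq:neutral}).  Green's formula gives
$\int_\Omega U=|\Gamma|\mu/y$ and $\int_\Omega U^2=|\Gamma|\mu'$.
Hence, for $\ell>0$,
\begin{equation} \label{eq:ball}
\rho(\ell,t|\x_0)=\frac1\pi\int d\lambda\,e^{-Dt\lambda}\,
\Im\frac{\mu(y)\,U(\x_0)}{y\,[1-v\mu'(y)]}\,,
\end{equation}
where the integral runs over those $\lambda$ for which the root
exists.

The exterior of the ball is not covered by Theorem~\ref{th:time}, but
it offers a check in closed form.  There $\mu=\sqrt y+1/R$ and
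$U=(R/|\x|)e^{-(|\x|-R)\sqrt y}$.  The root of Eq.~(\ref{eq:scalar})
is $\sqrt y=v/2-i\xi$, with $\xi>0$ and $\lambda=v/R+v^2/4+\xi^2$.
Integration over $\xi$ in Eq.~(\ref{eq:ball}) gives
\[
\frac{e^{-\ell/R}}{|\x_0|}\biggl[\erfc\Bigl(\frac{h}{\sqrt{4Dt}}\Bigr)
+\frac{R\,e^{-h^2/(4Dt)}}{\sqrt{\pi Dt}}\biggr],\qquad h=|\x_0|-R+\ell,
\]
which is the known density \cite{Review}.

\subsection{Full propagator for two target sets}

In the setting of Section~\ref{sec:two}, we write $\mu$ for the
spectral variable and $V_j=\cU u_j$.  These functions satisfy
$(p-D\Delta)V_j=0$ in $\Omega$, $\partial_nV_j=0$ on
$\pa\setminus\Gamma$, and
\begin{equation} \label{eq:problem2}
\begin{gathered}
\partial_nV_j=\bigl(\mu-(1-v)q_j\bigr)V_j\ \ \text{on }\Gamma_1,\qquad
\partial_nV_j=(\mu+vq_j)V_j\ \ \text{on }\Gamma_2,\\
(1-v)\int_{\Gamma_1}V_jV_k-v\int_{\Gamma_2}V_jV_k=\delta_{jk}.
\end{gathered}
\end{equation}

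\begin{theorem} \label{th:two}
Let $\Omega$ be a bounded or exterior smooth domain, let $p>0$, and
assume Eq.~(\ref{eq:interface}).  For $\x,\x_0\in\Omega$,
$\ell_1,\ell_2>0$ and $v=\ell_1/(\ell_1+\ell_2)$,
\begin{equation} \label{eq:main2}
\tilde P(\x,\ell_1,\ell_2,p|\x_0)=\frac1{\pi D}\int_0^\infty d\mu\,
e^{-\mu(\ell_1+\ell_2)}\,\Im\sum_{\Im q_j>0}V_j(\x)\,V_j(\x_0).
\end{equation}
The number of terms is at most the number of eigenvalues
$\mu_k^{(p)}\le\mu$ of $\M_p$ on $\Gamma_1\cup\Gamma_2$.  The cutoff
$\chi_\Lambda$ produces an error of at most
$C(1+\Lambda)^Ne^{-\Lambda(\ell_1+\ell_2)}$, locally uniformly in
$\x$, $\x_0$, $\ell_1$ and $\ell_2$.
\end{theorem}

\begin{proof}
By interior regularity, the functional $j_{\x}:u\mapsto(\cU u)(\x)$
belongs to $\cV^*$ and depends continuously on $\x\in\Omega$.  One has
$\cU^\top f_0=\int d\x\,f_0(\x)\,j_{\x}$, and the map
$(\ell_1,\ell_2)\mapsto(r,s)$ preserves area.  Part (b) of the
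inversion formula thus gives
$D\tilde P=\langle j_{\x},K(\ell_1+\ell_2,v)\,j_{\x_0}\rangle$.  Parts
(a) and (c) give the rest.
\end{proof}

The remaining part of $\tilde P$ is carried by the axes $\ell_1=0$ and
$\ell_2=0$.  It consists of the atom $\tilde G_\infty$ and of two
single-target propagators with the other target absorbing, which are
known \cite{Grebenkov23a,Grebenkov26}.  For separated targets,
Eq.~(\ref{eq:main2}) sums all terms of the switching series with at
least one switch, however the targets mix the modes.

\subsubsection*{Example of an interval}

Let the targets be the endpoints of $(0,L)$.  Then $\M_p$ is a
$2\times2$ matrix with diagonal entries $A=\alpha\coth(\alpha L)$ and
off-diagonal entries $-B=-\alpha/\sinh(\alpha L)$, where
$\alpha=\sqrt{p/D}$.  The determinant
\[
\det T=\bigl(A-\mu+(1-v)q\bigr)(A-\mu-vq)-B^2
\]
has non-real roots exactly when $|\mu-A|<\Delta_v:=2B\sqrt{v(1-v)}$.
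The off-diagonal entry $B/\det T$ of $\cR$ has the residue
$iB/\sqrt{\Delta_v^2-(\mu-A)^2}$ at the upper root.  For $x_0\to L$
and $x\to0$, Eq.~(\ref{eq:main2}) becomes
\[
D\tilde P=\frac B\pi\int_{A-\Delta_v}^{A+\Delta_v}
\frac{d\mu\;e^{-\mu(\ell_1+\ell_2)}}{\sqrt{\Delta_v^2-(\mu-A)^2}}
=B\,e^{-A(\ell_1+\ell_2)}\,I_0\bigl(2B\sqrt{\ell_1\ell_2}\bigr),
\]
where $I_0$ is the modified Bessel function.  This agrees with
\cite{Grebenkov20c}.

\section{Applications and extensions}
\label{sec:appl}

\subsubsection*{Any number of target sets}

Let $\Omega$ be bounded, and let $\Gamma_1,\ldots,\Gamma_n$ be
measurable subsets of $\pa$ with local times
$\bm\ell_t=(\ell^1_t,\ldots,\ell^n_t)$.  We make no assumption on
their shapes or mutual distances.  A reaction mechanism is specified
by the probability $\Psi(\bm\ell)$ of surviving the local times
$\bm\ell$.  The propagator of the surviving particle is
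$G_\Psi=\E_{\x_0}\{\Psi(\bm\ell_t)\,\delta(\X_t-\x)\}$.

Suppose that $\Psi$ has a continuous extension to $\R^n$ whose Fourier
transform $\hat\Psi$ is integrable.  For independent thresholds, the
extension $\prod_i\Psi_i(|\ell_i|)$ has this property as soon as each
$\Psi_i$ belongs to $H^1(0,\infty)$.  Fourier inversion in polar
coordinates gives the classical plane-wave decomposition
\[
\Psi(\bm\ell)=\int_{|\bm\omega|=1}d\bm\omega\,
\Psi_{\bm\omega}(\bm\omega\cdot\bm\ell),\qquad
\Psi_{\bm\omega}(s)=\frac1{(2\pi)^n}\int_0^\infty d\xi\,\xi^{n-1}\,
\hat\Psi(\xi\bm\omega)\,e^{i\xi s},
\]
with $\int d\bm\omega\,\sup|\Psi_{\bm\omega}|<\infty$.  The variable
$\bm\omega\cdot\bm\ell_t$ is the weighted local time with
$w=\sum_i\omega_i\I_{\Gamma_i}$.  Theorem~\ref{th:time} applies to it,
because $w$ was allowed to change sign.  Moreover, if $\bm\ell\ne0$,
then $\bm\omega\cdot\bm\ell\ne0$ for almost every $\bm\omega$.  Taking
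expectations and using Fubini's theorem, we get, for almost every $\x$,
\begin{equation} \label{eq:many}
\begin{split}
G_\Psi(\x,t|\x_0)={}&\Psi(0)\,G_\infty(\x,t|\x_0)\\
&+\frac{Dt}{\pi}\int_{|\bm\omega|=1}\!\!d\bm\omega\int_\R dv\,
\Psi_{\bm\omega}(Dtv)\int_0^\infty d\lambda\,e^{-Dt\lambda}\,
\Im\!\!\sum_{\Im q_j>0}\!\!u_j(\x)u_j(\x_0).
\end{split}
\end{equation}
Here $u_j$ solves Eq.~(\ref{eq:problem1}) with the above weight, and
$G_\infty$ is the contribution of the paths with $\bm\ell_t=0$.  The
two outer integrals converge absolutely.

The eigenfunctions in Eq.~(\ref{eq:many}) depend neither on $t$ nor on
$\Psi$, so time and the reaction mechanism both enter explicitly.
Since $\Psi$ may be any smooth test function, Eq.~(\ref{eq:many})
determines $P(\x,\ell^1,\ldots,\ell^n,t|\x_0)$ completely, including
its singular parts.

\subsubsection*{Long-time limit}

Let $\Omega$ be bounded, $w=\I_\Gamma$ with $|\Gamma|>0$, and $v>0$.
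For real $q$, the lowest eigenvalue of $a+qW$ is
$z_0(q)=\lambda_0^{(q)}-qv$.  It is simple, concave and analytic in
$q$.  The form $W$ is negative on functions vanishing on $\pa$ and
positive on suitable functions concentrated near $\pa$.  Hence
$z_0\to-\infty$ as $q\to\pm\infty$, and the maximum
\[
I(v)=\max_{q\in\R}\bigl(\lambda_0^{(q)}-qv\bigr)
\]
is attained at some $q_*$.  Let $u_*=u_0^{(q_*)}>0$ be the
$L^2$-normalized ground state and $\varkappa=-z_0''(q_*)$.  One has
$W(u_*)=z_0'(q_*)=0$, whereas $Wu_*\ne0$ by (C).  Second-order
perturbation theory then gives $\varkappa>0$.

By Eq.~(\ref{eq:neutral}), a mode with non-real $q$ and $\|u\|=1$
satisfies $\lambda=a(u)+q_*W(u)\ge I(v)$.  The integral in
Eq.~(\ref{eq:main1}) thus starts at $I(v)$.  As $\lambda\downarrow I(v)$,
such modes form a minimizing sequence and converge in $H^1$ to $u_*$,
up to a phase.  Their eigenvalues are bounded by (R4).  Any limit
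point $q$ satisfies $(q-q_*)Wu_*=0$ and so equals $q_*$.

Just above $I(v)$, the sum therefore has a single term, which
corresponds to the upper root of $z_0(q)=\lambda$ near $q_*$.  This
root is a power series in $i\sqrt{\lambda-I(v)}$ with real
coefficients, starting with $q_*+i\sqrt{2(\lambda-I(v))/\varkappa}$.
The residue is $u_0^{(q)}(\x)u_0^{(q)}(\x_0)/z_0'(q)$, and its
imaginary part keeps only the odd powers:
\[
\Im\sum_{\Im q_j>0}u_j(\x)u_j(\x_0)
=\frac{u_*(\x)\,u_*(\x_0)}{\sqrt{2\varkappa(\lambda-I(v))}}
\bigl[1+O(\lambda-I(v))\bigr].
\]
We insert this in Theorem~\ref{th:time} with $\Lambda=I(v)+1$.  By
local integrability, the rest of the integral is exponentially
smaller.  At fixed $v$, $\x$ and $\x_0$, we obtain
\begin{equation} \label{eq:long}
P(\x,Dtv,t|\x_0)=\frac{u_*(\x)\,u_*(\x_0)}{\sqrt{2\pi\varkappa Dt}}\;
e^{-DtI(v)}\,\bigl[1+O(1/t)\bigr]\qquad(t\to\infty).
\end{equation}
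The exponent $I(v)$ is the rate function given by the standard theory
of large deviations; see \cite{Forde14} for an interval.
Equation~(\ref{eq:long}) is a statement about the density itself, and
it identifies $I(v)$ as the point at which two real eigenvalues first
collide and leave the real axis.

\section{Conclusion}
\label{sec:concl}

We expressed the full propagator through the non-real eigenvalues of
an indefinite boundary value problem.  In a bounded domain, this
evaluates the inverse Laplace transform in the basic expansion of the
encounter-based approach, and it gives the time-domain law for any
number of measurable targets.  For two targets, it replaces the
switching series by a single integral that remains valid when the
targets touch.  In both expansions, each value of the spectral
variable involves finitely many modes, and the truncation error is
exponentially small.

Several questions are left open.  Theorem~\ref{th:time} is proved for
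bounded domains only, although the exterior of a ball suggests that it
holds more widely.  For $n\ge2$, the time-domain result
(\ref{eq:many}) describes the law through test functions, and we have
no pointwise formula of the type (\ref{eq:main1}).  We proved
convergence of the spectral integrals with a smooth cutoff, but not
their absolute convergence at infinity.  Finally, the eigenvalue
problems must be solved for each pair $(\lambda,v)$, and their
numerical efficiency in complex geometries has not been tested.

\begin{thebibliography}{99}

\bibitem{Smoluchowski17} M. Smoluchowski,
Versuch einer mathematischen Theorie der Koagulationskinetik kolloider
L\"osungen, Z. Phys. Chem. {\bf 92U}, 129--168 (1918).

\bibitem{Collins49} F. C. Collins and G. E. Kimball,
Diffusion-controlled reaction rates,
J. Colloid Sci. {\bf 4}, 425--437 (1949).

\bibitem{Grebenkov20} D. S. Grebenkov,
Paradigm shift in diffusion-mediated surface phenomena,
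Phys. Rev. Lett. {\bf 125}, 078102 (2020).

\bibitem{Review} D. S. Grebenkov,
Encounter-based approach to target search problems: a review,
arXiv:2310.18024 (2023).

\bibitem{Grebenkov20c} D. S. Grebenkov,
Joint distribution of multiple boundary local times and related
first-passage time problems with multiple targets,
J. Stat. Mech. 103205 (2020).

\bibitem{Grebenkov26} D. S. Grebenkov,
Encounter propagator for multiple targets: a Dirichlet-to-Neumann
spectral formalism, arXiv:2609.19995 (2026).

\bibitem{Bazer67} J. Bazer and D. H. Y. Yen,
The Riemann matrix of (2+1)-dimensional symmetric-hyperbolic systems,
Comm. Pure Appl. Math. {\bf 20}, 329--363 (1967).

\bibitem{Atiyah70} M. F. Atiyah, R. Bott, and L. G{\aa}rding,
Lacunas for hyperbolic differential operators with constant
coefficients I, Acta Math. {\bf 124}, 109--189 (1970).

\bibitem{Jefferies21} B. Jefferies,
Kippenhahn varieties and the Weyl calculus for several matrices I,
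arXiv:2108.09863 (2021).

\bibitem{Stahl13} H. R. Stahl,
Proof of the BMV conjecture,
Acta Math. {\bf 211}, 255--290 (2013).

\bibitem{Heinavaara23} O. Hein\"avaara,
Tracial joint spectral measures, arXiv:2310.03227 (2023).

\bibitem{Kwasnicki18} M. Kwa\'snicki,
Fluctuation theory for L\'evy processes with completely monotone jumps,
arXiv:1811.06617 (2018).

\bibitem{Papanicolaou90} V. G. Papanicolaou,
The probabilistic solution of the third boundary value problem for
second order elliptic equations,
Probab. Theory Relat. Fields {\bf 87}, 27--77 (1990).

\bibitem{Bognar74} J. Bogn\'ar,
{\it Indefinite Inner Product Spaces} (Springer, Berlin, 1974).

\bibitem{Baumgartel85} H. Baumg\"artel,
{\it Analytic Perturbation Theory for Matrices and Operators}
(Birkh\"auser, Basel, 1985).

\bibitem{Kato} T. Kato,
{\it Perturbation Theory for Linear Operators}, 2nd ed.
(Springer, Berlin, 1976).

\bibitem{Grebenkov23a} D. S. Grebenkov,
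Encounter-based approach to the escape problem,
Phys. Rev. E {\bf 107}, 044105 (2023).

\bibitem{Forde14} M. Forde, R. Kumar, and H. Zhang,
Large deviations for the boundary local time of doubly reflected
Brownian motion, arXiv:1409.1972 (2014).

\end{thebibliography}
\end{document}
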